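# A pointwise proof of Case's characterization of the Del Pino–Dolbeault inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case proved that the two Del Pino–Dolbeault families are the only Gagliardo–Nirenberg–Sobolev inequalities whose extremals are critical for variations of the metric or the measure in his conformal functional. We give a short proof that treats both variations and both families at once. For any other exponents, a pointwise inequality forces a nonconstant function of mean zero to have one sign.

## 1. The theorem

Let $n\ge3$ and $1\le p<q\le 2^*=\frac{2n}{n-2}$. Consider the sharp Gagliardo–Nirenberg–Sobolev (GNS) inequality on $\mathbb R^n$,

$$\|w\|_q\le C\,\|\nabla w\|_2^{\theta}\,\|w\|_p^{1-\theta},\tag{1}$$

where $\theta$ is determined by scaling. An *extremal* is a nonzero $w\in L^p\cap L^q$, with $\nabla w\in L^2$, that attains equality.

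The two *Del Pino–Dolbeault families* are

$$(p,q)=(t+1,\,2t),\quad 1<t\le\tfrac n{n-2},\qquad\text{and}\qquad (p,q)=(2t,\,t+1),\quad \tfrac12\le t<1 .$$

By [DD, Theorems 1 and 2], they have the extremals

$$w(x)=c\,\bigl(A\pm|x-x_0|^2\bigr)_+^{1/(1-t)},\qquad c\ne0,\ A>0,\tag{2}$$

where $\pm$ is the sign of $t-1$.

**Case's functional.** Given parameters $m$ and $k$, put

$$N=m+n,\qquad r=\frac{2N}{N-2},\qquad s=\frac{2(N-k)}{N-2},\qquad \alpha=\frac{2m}{nk},\qquad \beta=\alpha+\frac{n-2}{n}.$$

For a metric $g$ with scalar curvature $R$ and a measure $v^m\,dV_g$, the conformal GNS functional of [C1] is

$$\mathcal Q(g,v,w)=\mathcal F\cdot\Bigl(\int|w|^s v^{m-k}\,dV_g\Bigr)^{\alpha}\Bigl(\int|w|^r v^m\,dV_g\Bigr)^{-\beta},$$

where

$$\mathcal F=\int\Bigl(|\nabla w|^2+\frac{N-2}{4(N-1)}R_v\,w^2\Bigr)v^m\,dV_g,\qquad R_v=R-2m\frac{\Delta v}{v}-m(m-1)\frac{|\nabla v|^2}{v^2}.$$

The parameters lie in one of two ranges [C1, §4 and §6]:

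$$\begin{aligned}
&m\ge0, && 0<k\le\tfrac{N+2}{2}, && \text{with }(p,q)=(s,r);\\
&m\le-n-2, && 0<k\le-\tfrac{2m}{n-2}, && \text{with }(p,q)=(r,s).
\end{aligned}\tag{3}$$

The first range gives all pairs with $q>2$ and the second gives all pairs with $p<2$, so every inequality (1) is represented. For the Euclidean metric and $v=1$,

$$\mathcal Q=\bigl(\|\nabla w\|_2^\theta\,\|w\|_p^{1-\theta}/\|w\|_q\bigr)^{2/\theta},$$

so the extremals are the minimizers in $w$. The condition $k=1$ says that $(r,s)=(2t,t+1)$ with $t=N/(N-2)$. It therefore describes exactly the two Del Pino–Dolbeault families.

As in [C1], $w$ is *critical for the metric*, or *for the measure*, if the first variation of $\mathcal Q$ vanishes for all smooth compactly supported variations of $g$, or of $v$, respectively.

**Theorem 1** (Case [C1, Theorem 1.1]).

(a) *Represent (1) by any parameters in (3). If some extremal is critical for the metric or for the measure, then (1) belongs to one of the two Del Pino–Dolbeault families.*

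(b) *Conversely, in both families ($k=1$), the extremals (2) are critical for the metric and for the measure.*

### Previous work and what is new

The only earlier proof I know is Case's; the result is quoted again in [C2]. It imports a variational formula for the weighted scalar curvature and translates the Euler–Lagrange equations into tractor calculus [C1, Propositions 2.11, 4.4 and 5.1]. Metric variations are then handled by prolongation to a parallel tractor. Measure variations need a separate Obata-type divergence identity [C1, Lemma 3.1], which is integrated over the noncompact space. The second family, whose extremals have a free boundary, is treated by indicating modifications.

The new ingredient here is the pointwise identity (9) below, together with the way it is used. Its left side is nonnegative by linear algebra. Its right side is $k-1$ times a factor of fixed sign times a function that has mean zero by definition. This gives the following simplifications.

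- One argument covers both variations and both ranges (3).
- No tractor calculus, Bakry–Émery tensor or conformal transformation law is needed.
- Nothing is integrated by parts after the first variation. Hence there are no boundary terms to control, at infinity or at a free boundary.

Part (a) uses only interior elliptic regularity and the textbook formula for the variation of scalar curvature. It needs no symmetry, decay, positivity or uniqueness of extremals. Part (b) also uses the fact that the functions (2) are extremals.

The substitution $u=|w|^{-2/(N-2)}$ is the one used by Case, following Obata [O], and the system (7) appears in tractor form in [C1]. Like Case's identity, (9) is a form of Bochner's formula. Splitting off the gradient direction of a Hessian is the familiar device behind refined Kato inequalities. For $k=1$, mean-zero relations are combined with integrated divergence identities in [CMR] and [WZ] for a different purpose, the classification of critical points in $w$.

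## 2. Proof of Theorem 1

If $q=2^*$, then $\theta=1$ and (1) is Sobolev's inequality, which is the member $t=\frac{n}{n-2}$ of the first family. In part (a) we may therefore assume $q<2^*$. In terms of (3), this means $m\ne0$ and $\beta\neq0$.

An extremal $w$ is then continuous, and it is smooth on the open set $\Omega=\{w\ne0\}$. Indeed, minimality gives $|\Delta w|\le C(1+|w|^{q-1})$ in distributions (use one-sided derivatives if $p=1$). The usual subcritical bootstrap gives continuity, and on $\Omega$ the Euler–Lagrange equation has a smooth nonlinearity. The functions (2) visibly have the same regularity, so Step 1 applies to both parts of the theorem.

### Step 1. The first variation

On $\Omega$ put $u=|w|^{-2/(N-2)}$. With $\kappa=(N-2)^2/4$, we have

$$w^2=u^{2-N},\qquad |w|^r=u^{-N},\qquad |w|^s=u^{k-N},\qquad |\nabla w|^2=\kappa\,u^{-N}|\nabla u|^2 .$$

Define constants $a,b>0$ by

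$$a\int_\Omega u^{k-N}=b\int_\Omega u^{-N}=\mathcal F/\kappa .\tag{4}$$

Up to the factor $\mathcal F/\kappa$, the first variation of $\log\mathcal Q$ equals that of

$$\int\Bigl(|\nabla u|^2+\frac{R_v\,u^2}{(N-1)(N-2)}+\alpha a\,(u/v)^k-\beta b\Bigr)u^{-N}v^m\,dV_g,\tag{5}$$

with $a$ and $b$ held fixed.

Take variations $\dot u=\eta u$, $\dot v=\psi$, $\dot g=\gamma$ compactly supported in $\Omega$. At $v=1$, the variation formula for scalar curvature [B, Theorem 1.174] gives

$$\dot R_v=\operatorname{div}\operatorname{div}\gamma-\Delta\operatorname{tr}\gamma-\langle\operatorname{Ric},\gamma\rangle-2m\Delta\psi ,$$

and here $\operatorname{Ric}=0$. Moving the derivatives onto $u^{2-N}$ produces the tensor

$$H:=\frac{u^N\,\nabla^2(u^{2-N})}{(N-1)(N-2)}=du\otimes du-\frac{u}{N-1}\nabla^2u .$$

The variation of (5) is therefore $\int\bigl(E_u\eta+E_v\psi+\langle E_g,\gamma\rangle\bigr)u^{-N}$, where

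$$\begin{aligned}
E_u&=N|\nabla u|^2-2u\Delta u-(N-k)\alpha au^k+N\beta b,\\
E_v&=m|\nabla u|^2-2m\operatorname{tr}H+(m-k)\alpha au^k-m\beta b,\\
E_g&=-du\otimes du+H-(\operatorname{tr}H)g+\tfrac12\bigl(|\nabla u|^2+\alpha au^k-\beta b\bigr)g .
\end{aligned}$$

Set

$$X=\frac{u\Delta u}{N-1}-au^k,\qquad Y=|\nabla u|^2-(\beta+1)au^k+\beta b .$$

Using $k\alpha=2m/n$ and $\beta+1=\alpha+2(n-1)/n$, we obtain

$$\begin{aligned}
E_u&=NY-2(N-1)X,\\
E_v&=m(2X-Y),\\
E_g&=\Bigl(\frac{n-1}{n}X-\frac Y2\Bigr)g-\frac{u}{N-1}(\nabla^2u)_0,
\end{aligned}\tag{6}$$

where the subscript $0$ denotes the trace-free part.

### Step 2. Proof of (a)

An extremal has $E_u=0$, that is, $Y=2(1-\frac1N)X$. Criticality for the measure gives $Y=2X$, and criticality for the metric gives $Y=2(1-\frac1n)X$. Since $N\ne n$, either hypothesis forces $X=Y=0$. With $h=au^{k-1}>0$, this reads

$$\Delta u=(N-1)h,\qquad |\nabla u|^2=(\beta+1)au^k-\beta b .\tag{7}$$

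In particular $\Delta u$ never vanishes, so $u$ is not constant on any open set.

Put $\varepsilon=k-1$ and $\tau=(N-k)/n$. Then $\tau\ne0$ because $s\neq0$, and

$$N-1=n\tau+\varepsilon,\qquad \tfrac k2(\beta+1)=\tau+\varepsilon .$$

Let $S=\nabla^2u-\tau h\,g$. The first equation in (7) and the gradient of the second give

$$\operatorname{tr}S=\varepsilon h,\qquad (S-\varepsilon h\,g)\nabla u=0 .\tag{8}$$

Thus $\varepsilon h$ is an eigenvalue of the symmetric tensor $S$ on the dense set $\{\nabla u\neq0\}$. Hence $|S|^2\ge\varepsilon^2h^2$ throughout $\Omega$.

Since $\operatorname{div}\nabla^2u=\nabla\Delta u$, we have $\operatorname{div}(S-\varepsilon hg)=(n-1)\tau\nabla h$. Taking the divergence of the second equation in (8) now gives

$$\begin{aligned}
0&=(n-1)\tau\langle\nabla h,\nabla u\rangle+\langle S-\varepsilon hg,\;S+\tau hg\rangle\\
&=(n-1)\tau\varepsilon\,\frac hu\,|\nabla u|^2+|S|^2-\varepsilon^2h^2-(n-1)\tau\varepsilon h^2 .
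\end{aligned}$$

By (7), $uh-|\nabla u|^2=\beta(b-au^k)$. Therefore

$$\boxed{\;0\le|S|^2-\varepsilon^2h^2=(k-1)\,(n-1)\tau\beta\;\frac hu\;\bigl(b-au^k\bigr).\;}\tag{9}$$

Suppose $k\ne1$. Since $\tau\beta\neq0$ and $h/u>0$, inequality (9) shows that $b-au^k$ does not change sign on $\Omega$. But (4) says that

$$\int_\Omega\bigl(b-au^k\bigr)u^{-N}=0 .$$

So $au^k\equiv b$ and $u$ is constant, a contradiction. Hence $k=1$, which proves (a).

### Step 3. Proof of (b)

Let $k=1$ and let $w$ be as in (2). Then $u$ is a multiple of $A\pm|x-x_0|^2$. Hence $(\nabla^2u)_0=0$, and $X$ is a constant multiple of $u$.

Since $\int_\Omega|\nabla u|^2u^{-N}=\mathcal F/\kappa$, equation (4) gives $\int_\Omega Yu^{-N}=0$. Since $w$ is an extremal, $NY=2(N-1)X$. It follows that $X=Y=0$, and (6) gives $E_v=0$ and $E_g=0$ on $\Omega$.

If $t>1$, then $\Omega=\mathbb R^n$ and we are done. If $\frac12\le t<1$, the exponent in (2) is at least $2$, so $w\in C^1(\mathbb R^n)$ and $w^2\in C^2(\mathbb R^n)$. The first variations in $g$ and $v$ on all of $\mathbb R^n$ have densities that are linear in $dw\otimes dw$, $\nabla^2(w^2)$, $|w|^r$ and $|w|^s$. These densities are continuous, and they vanish on $\Omega$ and outside $\overline\Omega$. So they vanish everywhere. ∎

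## 3. The curved versions

This section is not needed for Theorem 1. Case deduces that theorem from two results on spaces where $v^{-2}g$ is Einstein [C1, Theorems 5.4 and 5.7]. The argument above also works in that setting. Since $\mathcal Q$ is conformally invariant, one may normalize to $v=1$, and we state the result in that form.

**Theorem 2.** *Let $(M^n,g)$ be a connected Einstein manifold, not necessarily complete. Let $v=1$, and let $m>0$ and $k$ satisfy (3). Let $w=u^{-(N-2)/2}$ be a smooth positive critical point of $\mathcal Q$ in $w$, with all three integrals finite and $\mathcal F>0$.*

(i) *If $\operatorname{Ric}=0$ and $w$ is critical for the measure, then $k=1$ and $u^{-2}g$ is Einstein.*

(ii) *If $w$ is critical for the metric, then $u^{-2}g$ is Einstein with positive scalar curvature, and one of the following holds:*

- *$u$ is constant and $R>0$;*
- *$k=1$ and $(m-1)R=0$;*
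- *$k=2$, $(m-1)R<0$ and $\Delta u=-\frac{R}{n-1}u$.*

*Proof.* The metric $u^{-2}g$ has trace-free Ricci tensor $(n-2)u^{-1}(\nabla^2u)_0$ and scalar curvature

$$\hat R=Ru^2+2(n-1)u\Delta u-n(n-1)|\nabla u|^2 .$$

(i) The only property of $\mathbb R^n$ used in Steps 1 and 2 was $\operatorname{Ric}=0$. So $k=1$, and then (9) gives $S=0$.

(ii) Put $z=R/((N-1)(N-2))$. Curvature adds $(2-N)zu^2$, $mzu^2$ and $(\frac12-\frac1n)zu^2g$ to $E_u$, $E_v$ and $E_g$, respectively. So (6) remains true after adding $zu^2$ to the definitions of both $X$ and $Y$. As before, we get $X=Y=0$, and also $(\nabla^2u)_0=0$.

If $u$ is constant, then $\mathcal F>0$ gives $R>0$ and $\hat R>0$. Otherwise, compare

$$\Delta u=(N-1)(h-zu)\qquad\text{with}\qquad \nabla^2u(\nabla u)=\bigl((\tau+\varepsilon)h-zu\bigr)\nabla u .$$

Since $\nabla^2u=\frac{\Delta u}{n}g$, we obtain

$$(n-1)(k-1)au^{k-1}+(m-1)zu=0$$

for an interval of values of $u$. So either $k=1$ and $(m-1)z=0$, or $k=2$ and $(m-1)z=-(n-1)a$. In the latter case, $\Delta u=(N-1)(a-z)u=-Ru/(n-1)$.

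Finally, $X=Y=0$ gives

$$\hat R=n(n-1)\beta b+mu\Bigl[\tfrac2k(n-1)(k-1)au^{k-1}+(m-1)zu\Bigr].$$

The bracket vanishes in both cases, so $\hat R>0$. ∎

Part (i) is [C1, Theorem 5.7]. For $m>1$, part (ii) is [C1, Theorem 5.4]. The factor $m-1$, which affects the conclusion when $m\le1$, also occurs in Case's proof, although not in his statement.
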